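\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ig}{i\tfrac{\gamma}{2}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Orthogonality of Askey-Wilson Polynomials with $|q|=1$:\\
One Short Proof for Four Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odake and Sasaki found four difference Hamiltonians whose bound states are
given by finitely many Askey-Wilson polynomials with $|q|=1$, or by a limit
form of them, with weight functions made of quantum dilogarithms.
Their theorem is proved here for all four systems at once. A single positive
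function, holomorphic in a strip, brings the Hamiltonian to Sturm-Liouville
form, and one integration by parts gives the hermiticity and the
orthogonality. The argument covers a larger range of parameters than the
original one.
\end{abstract}

\section{Introduction}

In the paper \cite{OS}, called OS below, Odake and Sasaki constructed four
systems of discrete quantum mechanics with pure imaginary shifts. They belong
to the sinusoidal coordinates $\eta(x)=e^{\pm x},\cosh x,\sinh x$ of the
general theory \cite{U}. The main result of OS is that each system has a
finite orthogonal family of eigenfunctions $\phi_0(x)P_n(\eta(x))$, with
explicit energies, on which the Hamiltonian is hermitian. Here $P_n$ is an
Askey-Wilson polynomial with $q=e^{-i\gamma}$ or a limit of one, and
$\phi_0^2$ is a product of quantum dilogarithms.

The proof in OS proceeds system by system. The reality of $P_n$ is taken from
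the permutation, parity and $q\to q^{-1}$ formulas of the polynomials. The
hermiticity is reduced to a criterion involving boundary integrals and
residues. This criterion is then checked in each case, with the help of the
poles and zeros of the meromorphically continued quantum dilogarithm.

In this paper two changes make these steps unnecessary. First, the systems are
written as one family, with coordinate $e^{-x}+\eps e^x$ and $\eps=0,\pm1$.
Second, the analysis is done not on the weight $\phi_0^2$ but on the middle
coefficient $W$ of the Sturm-Liouville form
\begin{equation*}
  \cH(\phi_0f)=-\phi_0^{-1}D(W\,Df),\qquad
  Df(x)\eqdef i\bigl(f(x-\ig)-f(x+\ig)\bigr).
\end{equation*}
The function $W$ is needed only for $|\mathrm{Im}\,x|\le\frac{\gamma}{2}$, and
there its quantum dilogarithms are exponentials of convergent integrals. So
there are no poles to locate. The zero mode equation, the threshold of square
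integrability and the hermiticity are all read off from $W$. The reality of
$P_n$ follows from the simplicity of the spectrum.

The underlying principle is classical: eigenfunctions of a symmetric
difference operator are orthogonal, and the symmetry comes from a contour
shift. It is also the principle of OS and of \cite{os13}. For $0<q<1$ the
Sturm-Liouville form is due to Askey and Wilson \cite{AW}, and Kalnins and
Miller \cite{KM} based a proof of orthogonality on the first order factors.
Ismail, Zhang and Zhou \cite{IZZ} use such a form for the $\sinh$ coordinate
with real $q$. The rescaling behind $\eps$ is the one by which OS define their
limit polynomials. Another possible route to the $\cosh x$ orthogonality is to
combine the $q$-Saalsch\"utz sum, as in \cite{AW}, with the hyperbolic
Askey-Wilson integral of Ruijsenaars \cite{R3} and Stokman \cite{St}. That
requires the evaluation of a beta integral, which is not needed here. We know
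of no proof of the whole theorem other than that of OS.

Section two describes the systems and states the theorem. Section three
contains the proof, and section four a few comments. Besides Cauchy's theorem,
the proof uses the Askey-Wilson difference equation and four basic properties
of the quantum dilogarithm. These are textbook facts, also used in OS. They are
derived from the definitions in Appendices A and B, so that nothing rests on a
citation.

\section{Solvable Discrete Quantum Mechanics with $|q|=1$}

Throughout, $0<\gamma<\pi$, and we write
\begin{equation*}
  q^t\eqdef e^{-i\gamma t},\qquad z^t\eqdef e^{tx},\qquad
  f^*(x)\eqdef f(x^*)^*,\qquad (a;q)_k\eqdef\prod_{j=0}^{k-1}(1-aq^j),
\end{equation*}
with $(a,b,\ldots;q)_k$ for a product of such symbols.

\subsection{Hamiltonian}

For a potential function $V$ on an interval $I$, the Hamiltonian is
$\cH=\cA^\dagger\cA$, where
\begin{equation}
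  \cA=i\bigl(e^{\frac{\gamma}{2}p}\sqrt{V^*}
  -e^{-\frac{\gamma}{2}p}\sqrt{V}\,\bigr),\qquad
  \cA^\dagger=-i\bigl(\sqrt{V}\,e^{\frac{\gamma}{2}p}
  -\sqrt{V^*}\,e^{-\frac{\gamma}{2}p}\bigr).
  \label{A}
\end{equation}
The shift $e^{tp}f(x)=f(x-it)$ acts by analytic continuation from $I$. The
root $\sqrt V$ is continuous on $I$ and $\sqrt{V^*}$ is its conjugate; their
common sign does not affect $\cH$. The inner product is
$(f,g)=\int_If^*g\,dx$. We also use the operator
\begin{equation}
  \Ht f(x)\eqdef V(x)\bigl(f(x-i\gamma)-f(x)\bigr)
  +V^*(x)\bigl(f(x+i\gamma)-f(x)\bigr).
  \label{Ht}
\end{equation}

\subsection{Quantum dilogarithm}

The quantum dilogarithm \cite{F,R1}, written $\Phi_{\gamma/2}$ in OS, is
\begin{equation}
  \Phi(\xi)\eqdef\exp\int_{\mathbb{R}+i0}
  \frac{e^{-i\xi t}\,dt}{4t\sinh\frac{\gamma t}{2}\sinh\pi t},\qquad
  |\mathrm{Im}\,\xi|<\pi+\tfrac{\gamma}{2}.
  \label{Phi}
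\end{equation}
We never leave this strip. In it $\Phi$ is holomorphic, has no zeros, and
satisfies
\begin{align}
  &\Phi(\xi-\ig)=(1+e^\xi)\,\Phi(\xi+\ig)\qquad(|\mathrm{Im}\,\xi|<\pi),
  \label{P1}\\
  &\Phi(\xi)^*\,\Phi(\xi^*)=1,\label{P2}\\
  &\Phi(\xi)\Phi(-\xi)=\Phi(0)^2\,e^{i\xi^2/2\gamma},\label{P3}\\
  &\Phi(\xi)\to1\ \text{ as $\mathrm{Re}\,\xi\to-\infty$, uniformly in closed
  substrips.}\label{P4}
\end{align}

\subsection{The four systems as one family}

\subsubsection{parameters}

Take real numbers $\alpha_j,\beta_j$ ($j=1,2$) with $|\gamma\alpha_j|<\pi$,
and put $a_j=e^{-i\gamma(\alpha_j+i\beta_j)}$ and $\alpha=\alpha_1+\alpha_2$.
For $\eta=\sinh x$ assume also $\alpha_j\neq0$. The systems are specified by
the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
$\eta$&$I$&$\eps$&$u_j$&$K$&$s(x)$&$\Theta$\\\hline
$e^{-x}$&$\mathbb{R}$&$0$&$a_j$&$1$&$1$&$-\gamma\alpha$\\
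$\cosh x$&$(0,\infty)$&$1$&$a_j$&$1$&$1-z^{4\pi/\gamma}$&$-2\gamma\alpha$\\
$\sinh x$&$\mathbb{R}$&$-1$&$-a_j$&$-\frac12(\sgn\alpha_1+\sgn\alpha_2)$
&$1$&$-2\gamma\alpha-2K\pi$
\end{tabular}
\end{center}
The fourth system, $\eta=e^x$, is the mirror image of the first. Its potential
is $V^*(-x)$ and its eigenfunctions are $\phi_n(-x)$, so it needs no separate
treatment. Put
\begin{equation*}
  v_j\eqdef1/u_j^*,\qquad
  \nu\eqdef\tfrac12-\alpha-\tfrac{K\pi}{\gamma},\qquad
  X\eqdef z^{-1}+\eps z .
\end{equation*}
In the three rows $X=\eta,\,2\eta,\,-2\eta$ respectively, so polynomials in
$X$ and in $\eta$ are the same thing. Let $C$ be the list of the non-zero
numbers among $\eps u_1,\eps u_2,v_1,v_2$. Each $c\in C$ has $|\arg c|<\pi$,
and $\ell_c$ denotes its principal logarithm. The last column of the table
records $\Theta=\sum_{c\in C}\arg c$. Since $u_jv_j=q^{2\alpha_j}$, and
$-\gamma\alpha-K\pi<\pi$ in every row, we have
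\begin{equation}
  u_1u_2v_1v_2=q^{1-2\nu},\qquad \gamma(\nu-\tfrac12)<\pi .
  \label{basic}
\end{equation}

\subsubsection{potential function, groundstate and polynomials}

The data of the systems are
\begin{align}
  V(x)&=q^\nu\frac{\prod_{c\in C}(1+cz)}{(1-\eps z^2)(1-q\eps z^2)},
  \label{V}\\
  \phi_0(x)^2&=z^{2\nu}(1-\eps z^2)\,s(x)
  \prod_{c\in C}\frac{\Phi(x+\ell_c+\ig)}{\Phi(x+\ell_c^*-\ig)},
  \label{w}\\
  \cE_n&=2\cos\gamma(\nu-n)-2\cos\gamma\nu,\label{E}\\
  P_n&=i^{-n}q^{-\frac34n(n-1)-\alpha n}\,Q_n,\label{P}\\
  Q_n&=(-u_1)^{-n}\sum_{k=0}^n\frac{(q^{-n},q^{n-2\nu};q)_k\,q^k}{(q;q)_k}\,
  (\eps u_1u_2q^k,u_1v_1q^k,u_1v_2q^k;q)_{n-k}\,\psi_k,\label{Q}
\end{align}
where
\begin{equation*}
  \psi_k\eqdef(-\eps u_1z,-u_1z^{-1};q)_k
  =\prod_{j=0}^{k-1}(1+u_1q^jX+\eps u_1^2q^{2j}).
\end{equation*}
By \eqref{P2} each ratio in \eqref{w} equals $|\Phi(x+\ell_c+\ig)|^2$ for real
$x$. Hence \eqref{w} is positive on $I$, and we take $\phi_0>0$.

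The Askey-Wilson polynomial, as a function of $Z$, is
\begin{equation*}
  p_n(Z)=t_1^{-n}(t_1t_2,t_1t_3,t_1t_4;q)_n\sum_{k=0}^n
  \frac{(q^{-n},t_1t_2t_3t_4q^{n-1},t_1Z,t_1Z^{-1};q)_k}
  {(q,t_1t_2,t_1t_3,t_1t_4;q)_k}\,q^k .
\end{equation*}
For $\eps=\rho^2\ne0$, comparison term by term gives
\begin{equation}
  Q_n=\rho^np_n(Z),\qquad Z=\rho z,\qquad
  (t_1,t_2,t_3,t_4)=(-\rho u_1,-\rho u_2,-v_1/\rho,-v_2/\rho).
  \label{sub}
\end{equation}
On inserting the rows of the table, \eqref{V}--\eqref{Q} become the formulas
of \S\,3.2, \S\,3.1 and \S\,3.3 of OS, with $\rho\to0$, $\rho=1$ and $\rho=i$
respectively. The only difference is an immaterial sign $(-1)^n$ in $P_n$ for
$\sinh x$.

\subsubsection{statement}

\begin{theorem}
With the parameters as above, assume $\nu>0$.
\begin{enumerate}
\item[\rm(a)] For $0\le n<\nu$, $P_n$ is a real polynomial of degree $n$ in
$\eta$ and $\Ht P_n=\cE_nP_n$. These energies increase strictly from
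$\cE_0=0$.
\item[\rm(b)] $\cA\phi_0=0$, and $\cH(\phi_0f)=\phi_0\Ht f$ for every
polynomial $f$ in $\eta$. If $f$ has degree $n$, then $\phi_0f$ is square
integrable on $I$ if and only if $n<\nu$.
\item[\rm(c)] $\cH$ is hermitian and non-negative on
$\{\phi_0f:\deg f<\nu\}$. The functions $\phi_n=\phi_0P_n$ $(0\le n<\nu)$
form a basis of this space, and
\begin{equation*}
  \cH\phi_n=\cE_n\phi_n,\qquad(\phi_n,\phi_m)=h_n\delta_{nm},\qquad
  0<h_n<\infty.
\end{equation*}
\end{enumerate}
\end{theorem}

In OS this is obtained under the further conditions that $\nu>1$, that each
$\gamma\alpha_j$ lies in $(\gamma-\pi,0)$ or, for $\sinh x$, alternatively in
$(\gamma,\pi)$, and that no denominator in the series for $P_n$ vanishes.

\section{Proof of the Theorem}

\subsection{Eigenpolynomials}
\label{sec:poly}

The Askey-Wilson difference equation \cite{AW}, \cite[\S\,14.1]{KLS} is the
identity of rational functions
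\begin{gather}
  B(Z)\bigl(p_n(qZ)-p_n(Z)\bigr)+B(Z^{-1})\bigl(p_n(q^{-1}Z)-p_n(Z)\bigr)
  \nonumber\\
  =(q^{-n}-1)(1-t_1t_2t_3t_4q^{n-1})\,p_n(Z),\qquad
  B(Z)=\frac{\prod_{k=1}^4(1-t_kZ)}{(1-Z^2)(1-qZ^2)}.
  \label{AWeq}
\end{gather}
Let $n<\nu$. Then $\gamma n<2\pi$ by \eqref{basic}, so $(q;q)_n\neq0$ and
$Q_n$ is defined, also when $q$ is a root of unity. From $u_j^*=1/v_j$ and
\eqref{basic} we get
\begin{equation}
  V^*(x)=q^\nu\frac{\prod_{j=1}^2(u_j+z)(v_j+\eps z)}
  {(1-\eps z^2)(q-\eps z^2)}.
  \label{Vstar}
\end{equation}
Multiply \eqref{AWeq} by $q^\nu$ and substitute \eqref{sub}. The two
coefficients become \eqref{V} and \eqref{Vstar}, and the eigenvalue becomes
$\cE_n$. This identity holds for all $\eps\ne0$ with $u_j,v_j$ fixed, and by
continuity for $\eps=0$. Thus $\Ht P_n=\cE_nP_n$ in all cases.

For $1\le n<\nu$ we have, by \eqref{basic},
\begin{equation*}
  \cE_n-\cE_{n-1}=4\sin\tfrac{\gamma}{2}\,\sin\gamma(\nu-n+\tfrac12)>0 .
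\end{equation*}
The coefficient of $X^n$ in $Q_n$ comes from the term $k=n$ and equals
$(q^{n-2\nu};q)_n$. Since $1-q^t=2iq^{t/2}\sin\frac{\gamma t}{2}$, that of
$P_n$ is
\begin{equation*}
  (-1)^{(K+1)n}\prod_{k=n}^{2n-1}2\sin\gamma(\nu-\tfrac k2).
\end{equation*}
It is real, and it is non-zero because $0<\gamma(\nu-\frac k2)<\pi$.

Now $\Ht$ commutes with $*$, so $P_n-P_n^*$ is a polynomial of degree less
than $n$ annihilated by $\Ht-\cE_n$. Such polynomials are spanned by
$P_0,\ldots,P_{n-1}$, whose eigenvalues differ from $\cE_n$. Hence
$P_n=P_n^*$, and (a) is proved.

\subsection{Groundstate}
\label{sec:ground}

On the strip $S=\{x:|\mathrm{Im}\,x|\le\frac{\gamma}{2}\}$ define
\begin{equation}
  W(x)\eqdef z^{2\nu}\,\frac{s(x)}{1-\eps z^2}\prod_{c\in C}g_c(x),\qquad
  g_c(x)\eqdef\frac{\Phi(x+\ell_c)}{\Phi(x+\ell_c^*)}.
  \label{W}
\end{equation}
As $|\mathrm{Im}\,\ell_c|<\pi$, all arguments of $\Phi$ stay in a closed
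substrip of \eqref{Phi}. As $\gamma<\pi$, the only possible zero of
$1-\eps z^2$ in $S$ is $x=0$ for $\eps=1$, and $s$ cancels it. So $W$ is
holomorphic on $S$. It has no zeros with $\mathrm{Re}\,x\in I$, and it is
positive on $\mathbb{R}$ by \eqref{P2}. Below, $F\asymp G$ means that $|F/G|$
lies between two positive constants, uniformly in $\mathrm{Im}\,x$.

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $W(x-\ig)=V(x)\phi_0(x)^2$ and $W(x+\ig)=V^*(x)\phi_0(x)^2$
for $x\in I$.
\item[\rm(ii)] As $\mathrm{Re}\,x\to-\infty$, $W\asymp z^{2\nu}$. As
$\mathrm{Re}\,x\to+\infty$, $W\asymp z^{-2\nu}$ if $\eps=\pm1$, and
$W\asymp z^{1-2\pi/\gamma}$ if $\eps=0$.
\item[\rm(iii)] If $\eps=1$, then $W$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The shift $x\to x-\ig$ multiplies $z^{2\nu}$ by $q^\nu$ and $z^2$ by $q$,
and it leaves $s$ unchanged. By \eqref{P1} it turns $g_c$ into $1+cz$ times
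the corresponding ratio in \eqref{w}. This is the first equation. The second
is its complex conjugate.

(ii) At $-\infty$ we have $g_c\to1$ by \eqref{P4}, which gives the first
claim. Applying \eqref{P3} to the numerator and the denominator of $g_c$ gives
\begin{equation}
  g_c(x)=(|c|z)^{-\frac{2}{\gamma}\arg c}\,g_{1/c^*}(-x).
  \label{refl}
\end{equation}
Hence $\prod_cg_c\asymp z^{-2\Theta/\gamma}$ at $+\infty$. By the table, the
exponent of $W$ there is $2\nu+2\alpha=1-\frac{2\pi}{\gamma}$ for $\eps=0$,
and $2\nu-2+4\alpha+\frac{4K\pi}{\gamma}=-2\nu$ for $\eps=\pm1$.

(iii) For $\eps=1$ the map $c\mapsto1/c^*$ exchanges $u_j$ and $v_j$. So the
powers of $|c|$ cancel in the product of \eqref{refl} over $C$, and
$z^{-2\alpha}\prod_cg_c(x)$ is even. The function $W$ is this times
$\sinh\frac{2\pi x}{\gamma}/\sinh x$.
\end{proof}

Let $\sqrt W$ be the holomorphic root on $\{x\in S:\mathrm{Re}\,x\in I\}$
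that is positive on $I$. By (i), with a suitable common sign,
$\sqrt V\phi_0=\sqrt W(x-\ig)$ and $\sqrt{V^*}\phi_0=\sqrt W(x+\ig)$.
Inserting these in \eqref{A} gives, for every polynomial $f$ in $X$,
\begin{equation}
  \cA(\phi_0f)=\sqrt W\,Df,\qquad
  \cH(\phi_0f)=-\phi_0^{-1}D(W\,Df)=\phi_0\Ht f ,
  \label{SL}
\end{equation}
where $Df(x)=i\bigl(f(x-\ig)-f(x+\ig)\bigr)$. The last equality is (i) again.
Taking $f=1$ gives $\cA\phi_0=0$.

At each end of $I$ where $X$ is unbounded, $|X|\asymp e^{|x|}$ and
$|V|\to1$, so $\phi_0^2\asymp e^{-2\nu|x|}$ by (i) and (ii). There
$\phi_0f$ is square integrable exactly when $\deg f<\nu$. The other ends impose
no condition. For $\eps=1$, $\phi_0^2$ is continuous at $x=0$. For $\eps=0$
and $x\to+\infty$, $f$ is bounded, $|V|\to\infty$, and $W$ decays
exponentially because $\gamma<\pi$. This proves (b).

\subsection{Hermiticity}
\label{sec:herm}

Let $f,g$ be polynomials in $X$ of degree less than $\nu$, and put $h=W\,Dg$.
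The functions $f^*(x\pm\ig)h(x)$ are holomorphic on $S$. By (ii) they decay
exponentially at both ends of $S$. Cauchy's theorem therefore gives
\begin{equation*}
  \int_{\mathbb{R}}f^*(x)\,h(x\mp\ig)\,dx
  =\int_{\mathbb{R}}f^*(x\pm\ig)\,h(x)\,dx .
\end{equation*}
Subtracting the two equations, and using $Df^*=(Df)^*$, we find
\begin{equation*}
  -\int_{\mathbb{R}}f^*\,D(W\,Dg)\,dx=\int_{\mathbb{R}}W\,(Df)^*\,Dg\,dx .
\end{equation*}
If $\eps=1$, then $f$, $g$ and $W$ are even and $D$ reverses parity. Both
integrands are then even, and $\mathbb{R}$ may be replaced by $(0,\infty)$.
In all cases \eqref{SL} yields
\begin{equation}
  (\phi_0f,\cH\phi_0g)=\int_IW\,(Df)^*\,Dg\,dx .
  \label{form}
\end{equation}
Since $W>0$, the right hand side is a non-negative hermitian form. By (a) and
(b), the $\phi_n$ with $n<\nu$ form a basis of square integrable
eigenfunctions with distinct real eigenvalues. They are therefore orthogonal,
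with $0<h_n<\infty$. This proves (c) and the theorem.\qed

\section{Summary and Comments}

The orthogonality for all four systems has been reduced to the Lemma on $W$
and the identity \eqref{form}. As in OS, hermiticity means symmetry on the span
of the bound states. The closed forms of $h_n$ conjectured in \S\,3.6 of OS are
not part of the theorem and are not proved here. Nor have we revisited the
closure relation, the shape invariance or the limits $\gamma\to0$.

The shorter proof also answers two questions raised at the end of OS. The
first is whether the parameter ranges can be enlarged. Those of OS imply
$\gamma<\gamma\nu<\pi-\frac32\gamma$, so they are empty for
$\gamma\ge\frac{2\pi}{5}$. The present ones allow excited states for every
$0<\gamma<\pi$. For example, take $\eps=0$, $\gamma=\frac\pi2$,
$\alpha_j=-\frac32$ and $\beta_j=0$. Then $\nu=\frac32$,
$\phi_0^2=z^3(1+z^4)^{-2}$ and $P_1\propto z^{-1}-\sqrt2$. The relation
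$(\phi_0,\phi_1)=0$ reduces to
$\Gamma(\frac12)\Gamma(\frac32)=\sqrt2\,\Gamma(\frac34)\Gamma(\frac54)$.

The second question concerns the factorisation of the $\cosh x$ potential with
four parameters of modulus one. For $\eps=1$ the relation $v_j=1/u_j^*$ served
only to make the list $C$ invariant under $c\mapsto1/c^*$. This invariance
alone gives \eqref{basic}, \eqref{Vstar} and part (iii) of the Lemma, provided
that $|\arg c|<\pi$ and that $\alpha$ is defined as $-\Theta/2\gamma$. So the
theorem and its proof hold unchanged for the potential \eqref{V} with
$C=(e^{i\theta_1},\ldots,e^{i\theta_4})$, $|\theta_k|<\pi$ and $\nu>0$.

\appendix
\section{Askey-Wilson Difference Equation}

For a reader who prefers not to quote \eqref{AWeq}, here is the standard
direct check of $\Ht Q_n=\cE_nQ_n$. Let $k\ge1$ and $t=u_1q^{k-1}$. Taking out
the common factors of $\psi_k(q^{\pm1}z)$ and $\psi_k(z)$ gives
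\begin{align*}
  (1+\eps u_1z)\bigl(\psi_k(qz)-\psi_k(z)\bigr)
  &=\frac{u_1(1-q^k)}{qz}(1+\eps tz)(1-q\eps z^2)\,\psi_{k-1}(z),\\
  (u_1+z)\bigl(\psi_k(q^{-1}z)-\psi_k(z)\bigr)
  &=-\frac{u_1(1-q^k)}{qz}(t+z)(q-\eps z^2)\,\psi_{k-1}(z).
\end{align*}
By \eqref{V} and \eqref{Vstar},
$\Ht\psi_k=q^{\nu-k}(1-q^k)\,tR\,\psi_{k-1}$, where
\begin{equation*}
  R=\frac{(1+\eps tz)(1+\eps u_2z)(1+v_1z)(1+v_2z)
  -(t+z)(u_2+z)(v_1+\eps z)(v_2+\eps z)}{z(1-\eps z^2)}.
\end{equation*}
The numerator expands to
$(1-tu_2v_1v_2)(1-\eps^2z^4)+\mathrm{const}\cdot z(1-\eps z^2)$, so
$R=(1-q^{k-2\nu})X+\mathrm{const}$. To find the constant put $z=-t$, where
$\psi_k/\psi_{k-1}=tX+1+\eps t^2$ vanishes; the case $\eps t^2=1$ follows by
continuity in $\eps$. The result is
\begin{gather*}
  \Ht\psi_k=\cE_k\psi_k-q^{\nu-k}(1-q^k)\,m_{k-1}\psi_{k-1},\\
  m_j\eqdef(1-\eps u_1u_2q^j)(1-u_1v_1q^j)(1-u_1v_2q^j).
\end{gather*}
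Also $\Ht\psi_0=0$ and
$\cE_k-\cE_n=q^{\nu-k}(1-q^{k-n})(1-q^{k+n-2\nu})$. Thus
$\sum_{k=0}^nd_k\psi_k$ has the eigenvalue $\cE_n$ whenever
\begin{equation*}
  q(1-q^{k-n})(1-q^{k+n-2\nu})\,d_k=(1-q^{k+1})\,m_k\,d_{k+1}\qquad(0\le k<n).
\end{equation*}
The coefficients in \eqref{Q} satisfy this recursion.

\section{Quantum Dilogarithm Function}

Write $\log\Phi(\xi)=\int e^{-i\xi t}\kappa(t)\,dt$ with
$\kappa(t)=(4t\sinh\frac{\gamma t}{2}\sinh\pi t)^{-1}$, and take the contour
$\mathbb{R}+\frac i2$. On it
$|e^{-i\xi t}|=e^{\frac12\mathrm{Re}\,\xi+\mathrm{Im}\,\xi\,\mathrm{Re}\,t}$
and $\kappa(t)=O(e^{-(\pi+\gamma/2)|\mathrm{Re}\,t|})$. This gives the
holomorphy and \eqref{P4}. The substitution $t\to-t^*$ gives \eqref{P2}.
Since $\kappa$ is odd and $\kappa(t)=(2\pi\gamma t^3)^{-1}+O(t^{-1})$,
\begin{equation*}
  \log\Phi(\xi)+\log\Phi(-\xi)
  =-2\pi i\operatorname*{Res}_{t=0}e^{-i\xi t}\kappa(t)
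  =\frac{i\xi^2}{2\gamma}+\mathrm{const},
\end{equation*}
which is \eqref{P3}. For real $\xi<0$, the residues at $t=i,2i,\ldots$ give
\begin{equation*}
  \log\Phi(\xi+\ig)-\log\Phi(\xi-\ig)
  =\int\frac{e^{-i\xi t}\,dt}{2t\sinh\pi t}
  =\sum_{m\ge1}\frac{(-e^\xi)^m}{m}=-\log(1+e^\xi).
\end{equation*}
Then \eqref{P1} follows by the identity theorem.

\end{document}
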